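\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of lengths with maximal elasticity]{A proof of the Geroldinger--Zhong conjecture on sets of lengths with maximal elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, sets of lengths, elasticity, zero-sum sequences, relative block monoids}
\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid whose class group $G$ is finite, has more than four elements, and has prime divisors in all classes. Geroldinger and Zhong conjectured that long sets of lengths with maximal elasticity can only have difference $1$, unless $G$ is cyclic or an elementary $2$-group. We prove this conjecture. Outside these two families, every set of lengths whose elasticity is maximal, or sufficiently close to maximal, is an interval apart from an initial and an end part of uniformly bounded size. The proof needs neither the value of the Davenport constant nor a classification of the minimal zero-sum sequences of maximal length.
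\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $H$ be a monoid in which every nonunit is a product of atoms. The set of lengths $\mathsf L(a)$ of an element $a$ consists of all $k$ such that $a$ is a product of $k$ atoms, and $\mathcal L(H)$ denotes the family of all these sets. The elasticity of a finite nonempty set $L\subset\N$ is $\rho(L)=\max L/\min L$, and the elasticity $\rho(H)$ is the supremum of $\rho(L)$ over $L\in\mathcal L(H)$. By this measure, the elements $a$ with $\rho(\mathsf L(a))=\rho(H)$ are those whose factorizations are furthest from being unique.

Suppose that $H$ is a Krull monoid with finite class group $G$, where $|G|\ge3$, and with a prime divisor in each class. The main examples come from rings of integers of number fields. Then $\mathcal L(H)$ depends only on $G$, and $\rho(H)=\mathsf D(G)/2$, where $\mathsf D(G)$ is the Davenport constant. Every set of lengths is periodic apart from a bounded initial and end part (\cite[Theorem 4.4.11]{GHK}), and all periodic patterns occur as $G$ varies (\cite{Sc}).

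Geroldinger and Zhong \cite{GZ} found that sets of lengths with maximal elasticity tend to be much simpler. They introduced the set $\Delta_\rho(H)$ of all $d\in\N$ with the following property: for every $k\in\N$ there are $L\in\mathcal L(H)$ and $y\in\Z$ such that
\[
\rho(L)=\rho(H)\qquad\text{and}\qquad y+\{0,d,\ldots,kd\}\subset L\subset y+d\Z\,.
\]
Their conjecture reads as follows (\cite[Conjecture 3.20]{GZ}).

\begin{enumerate}
\item[]
{\it Suppose that $|G|>4$. Then $\Delta_\rho(H)=\{1\}$ if and only if $G$ is neither cyclic nor an elementary $2$-group.}
\end{enumerate}

They proved the ``only if'' part, and they proved the ``if'' part for groups of rank two, for $C_2\oplus C_2\oplus C_{2n}$, and for $C_{p^k}^r$ with $p$ prime. Bashir, Geroldinger, and Zhong \cite{BGZ} studied the associated zero-sum problem (statement (b) below) and solved it for further special classes of groups. Under an additional hypothesis on $G$, Yazdonov \cite{Ya} found an element $a^*$ such that $\mathsf L(a^*a)$ is an interval whenever $\mathsf L(a)$ has maximal elasticity. His result concerns the multiples of a single element and leaves the conjecture open. For the group $C_4^3$, a detailed study is given in \cite{GLY}. In this paper we prove the conjecture for all finite abelian groups, in a form which also covers elasticities close to the maximum.

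\begin{theorem} \label{main}
Let $H$ be a Krull monoid with finite class group $G$, where $|G|>4$, and with a prime divisor in each class. Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] $G$ is neither cyclic nor an elementary $2$-group.
\item[(b)] For every minimal zero-sum sequence $U$ over $G$ of length $\mathsf D(G)$, we have
\[
\min\Delta\big(\supp((-U)U)\big)=1\,.
\]
\item[(c)] There are $\varepsilon>0$ and $M\in\N_0$ such that $[\min L+M,\max L-M]\subset L$ for all $L\in\mathcal L(H)$ with $\rho(L)\ge\rho(H)-\varepsilon$.
\item[(d)] $\Delta_\rho(H)=\{1\}$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (a) $\Rightarrow$ (b). Its difficulty is that very little is known about the sequences $U$ in question. Even their length is unknown in general, and natural guesses about them are false (\cite{GGWZ,GQW}). For this reason we study arbitrary symmetric sets $G_0=-G_0$ with $1\notin\Delta(G_0)$, and we use the maximality of $|U|$ only at the very end.

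The basic idea is due to Geroldinger and Schmid, who used it to characterize class groups of rank two by their sets of lengths (see the last proposition of \cite[Section 3]{GS}). Let $g\in G$ have order $n$, and let $S$ be an atom of the relative block monoid $\mathcal B_{\langle g\rangle}(G)$ with sum $kg$, where $k\in[1,n-1]$. Exchanging $g$ and $-g$ gives
\[
\big(S(-g)^k\big)\cdot g^n=\big(Sg^{n-k}\big)\cdot\big((-g)g\big)^k\,,
\]
so that gaps in sets of lengths restrict the sums of relative atoms. In Section \ref{sec3} we apply this exchange to triples of relative atoms (Lemma \ref{relative}). In Section \ref{sec4} we locate such triples by means of the Hermite normal form of the lattice of relations among the elements of $G_0$. This yields Proposition \ref{hermite}, the central step of the paper, and the structural result in Proposition \ref{structure}. Theorem \ref{main} is deduced in Section \ref{sec5}. Notation and known results are collected in Section \ref{sec2}.

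\section{Sets of lengths and zero-sum sequences: Background} \label{sec2}

We follow the notation of \cite{GHK}. In particular, $[a,b]=\{x\in\Z\mid a\le x\le b\}$. For a finite set $L\subset\Z$, we write $\Delta(L)$ for the set of differences of consecutive elements of $L$, and we put $\rho(\{0\})=1$. Throughout, $G$ is an additive finite abelian group.

\smallskip
\noindent{\bf Zero-sum sequences.} Let $G_0\subset G$. A sequence over $G_0$ is an element $S=g_1\cdot\ldots\cdot g_l$ of the free abelian monoid $\mathcal F(G_0)$. We denote by $|S|=l$ its length, by $\sigma(S)$ its sum, by $\supp(S)$ the set of its terms, and by $\mathsf v_g(S)$ the multiplicity of $g$ in $S$. We put $-S=(-g_1)\cdot\ldots\cdot(-g_l)$. The sequences with sum zero form a monoid $\mathcal B(G_0)$, whose set of atoms $\mathcal A(G_0)$ consists of the minimal zero-sum sequences over $G_0$. We write $\mathcal L(G_0)=\mathcal L(\mathcal B(G_0))$ and
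\[
\Delta(G_0)=\bigcup_{L\in\mathcal L(G_0)}\Delta(L)\,,\qquad
\mathsf D(G)=\max\{|U|\mid U\in\mathcal A(G)\}\,.
\]
Recall that $\mathsf D(G)\le|G|$, and that $\mathsf D(G)\ge3$ if $|G|\ge3$.

\smallskip
\noindent{\bf Relative block monoids.} For a subgroup $K\subset G$, the relative block monoid of Halter-Koch \cite{HK} is
\[
\mathcal B_K(G)=\{S\in\mathcal F(G)\mid\sigma(S)\in K\}\,.
\]
Its atoms are the sequences whose image over $G/K$ is a minimal zero-sum sequence. Hence they have length at most $|G/K|$.

\begin{proposition} \label{known}
Suppose that $|G|\ge3$.
\begin{enumerate}
\item If $H$ is a Krull monoid with class group $G$ and with a prime divisor in each class, then $\mathcal L(H)=\mathcal L(G)$ and $\rho(H)=\mathsf D(G)/2$.
\item If $G_0\subset G$ and $\Delta(G_0)\ne\emptyset$, then $\min\Delta(G_0)=\gcd\Delta(G_0)$.
\item There is an $M_0\in\N_0$ such that every $L\in\mathcal L(G)$ has the form
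\[
L=y+(L'\cup L^*\cup L'')\subset y+\mathcal D+d\Z\,,
\]
where $y\in\Z$, $d\in[1,\mathsf D(G)]$, $\{0,d\}\subset\mathcal D\subset[0,d]$, $0\in L^*=(\mathcal D+d\Z)\cap[0,\max L^*]$, $L'\subset[-M_0,-1]$, and $L''\subset\max L^*+[1,M_0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Sections 1.4, 3.4, and 6.3, and Theorem 4.4.11]{GHK}, or the summary in \cite[Sections 2 and 3]{GS}.
\end{proof}

The only property of $H$ which we use is $\mathcal L(H)=\mathcal L(G)$. Therefore Theorem \ref{main} holds for all transfer Krull monoids over $G$, which is the setting of \cite{GZ}. The next lemma, proved by a standard argument, contains all we need to know about atoms of maximal length.

\begin{lemma} \label{extremal}
Suppose that $G$ is not cyclic, and let $U\in\mathcal A(G)$ with $|U|=\mathsf D(G)$. Then $\supp(U)$ generates $G$ and does not contain $0$, and every $g\in\supp(U)$ lies in $\langle\supp(U)\setminus\{g,-g\}\rangle$.
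\end{lemma}

\begin{proof}
Since $|U|\ge3$, we have $0\notin\supp(U)$. Let $h\in\supp(U)$. Every nonzero $f\in G$ is the sum of a subsequence of $h^{-1}U$. Indeed, otherwise $(-f)h^{-1}U$ has no nonempty zero-sum subsequence, and appending the negative of its sum gives an atom of length $\mathsf D(G)+1$. Thus $\supp(U)$ generates $G$, and so $|\supp(U)|\ge2$.

Given $g\in\supp(U)$, we take $h\ne g$ and a sequence $T\mid h^{-1}U$ with $\sigma(T)=-g$. Then $T'=T^{-1}U$ has sum $g$ and contains $h$. It does not contain $g$, because otherwise $gT$ would be a proper zero-sum subsequence of $U$. If $-g\ne g$, then $-g\notin\supp(U)$, since $|U|\ge3$. Hence $\supp(T')\subset\supp(U)\setminus\{g,-g\}$.
\end{proof}

\section{Symmetric sets and first congruences} \label{sec3}

In this section and the next, we fix a nonempty subset $G_0\subset G\setminus\{0\}$ with
\[
G_0=-G_0\qquad\text{and}\qquad 1\notin\Delta(G_0)\,.
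\]
By Proposition \ref{known}.2, there is an integer $d\ge2$ dividing all elements of $\Delta(G_0)$. We fix such a $d$, and {\it all congruences in these two sections are modulo $d$}. Thus any two factorizations of an element of $\mathcal B(G_0)$ have congruent lengths. We will often use that $0\not\equiv1$ and $2\not\equiv1$.

A tuple $(g_1,\ldots,g_m)$ of elements of $G_0$ is called {\it admissible} if $g_s\ne\pm g_t$ whenever $s\ne t$. Admissibility is preserved when we delete entries or change their signs. Let such a tuple be given. We put $n_t=\ord(g_t)$ and denote the unit vectors of $\Z^m$ by $\e_1,\ldots,\e_m$. For $x,y\in\Z^m$, we set
\[
\sigma(x)=\sum_{t=1}^m x_tg_t\,,\qquad \|x\|=\sum_{t=1}^m|x_t|\,,\qquad
\kappa(x,y)=\sum_{t\,:\,x_ty_t<0}\min\{|x_t|,|y_t|\}\,.
\]
We call $y$ a {\it part} of $x$ if each $y_t$ lies between $0$ and $x_t$, both included. In this case $x-y$ is a part of $x$ too. A nonzero element $x$ of a subgroup $\Gamma\subset\Z^m$ is {\it minimal in} $\Gamma$ if $0$ and $x$ are its only parts in $\Gamma$. (These elements form the Graver basis of $\Gamma$; see \cite{St}.) We use the subgroups
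\[
\Lambda=\{x\in\Z^m\mid\sigma(x)=0\}\qquad\text{and}\qquad
\Lambda_j=\{x\in\Z^m\mid x_j=0,\ \sigma(x)\in\langle g_j\rangle\}\,,
\]
where $j\in[1,m]$. The (minimal) elements of $\Lambda$ are called {\it (minimal) relations}.

To $x\in\Z^m$ we attach the sequence
\[
S_x=\prod_{x_t>0}g_t^{x_t}\prod_{x_t<0}(-g_t)^{-x_t}\in\mathcal F(G_0)\,.
\]
Its subsequences correspond bijectively to the parts of $x$. Hence $x$ is a minimal relation if and only if $S_x\in\mathcal A(G_0)$. Similarly, an element $x\in\Lambda_j$ is minimal in $\Lambda_j$ if and only if $S_x$ is an atom of $\mathcal B_{\langle g_j\rangle}(G)$.

\begin{lemma} \label{basic}
Let $x$ be a minimal relation and $t\in[1,m]$.
\begin{enumerate}
\item We have $\|x\|\equiv2$. In particular, $n_t\equiv2$.
\item If $y$ and $x+y$ are minimal relations, then $\kappa(x,y)\equiv1$.
\item If $0<x_t<n_t$ and $x-n_t\e_t$ is a minimal relation, then $x_t\equiv1$.
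\end{enumerate}
\end{lemma}

\begin{proof}
For every $y\in\Z^m$, the sequence $S_xS_y$ is the product of $S_{x+y}$ and of $\kappa(x,y)$ atoms of the form $(-g_s)g_s$. Taking $y=-x$, we obtain $2\equiv\|x\|$, and this applies in particular to the minimal relation $n_t\e_t$. Under the hypothesis of 2., we obtain $2\equiv1+\kappa(x,y)$. Statement 3 is the case $y=-n_t\e_t$ of statement 2.
\end{proof}

The first statement of the next lemma is the exchange argument of \cite{GS}, written in the present notation.

\begin{lemma} \label{relative}
Let $j\in[1,m]$, and let $x$ be minimal in $\Lambda_j$.
\begin{enumerate}
\item If $x+k\e_j$ is a relation with $|k|<n_j$, then it is a minimal relation, and $k=0$ or $|k|\equiv1$.
\item Suppose that $y$ and $x+y$ are minimal in $\Lambda_j$.
\begin{enumerate}
\item[(i)] If $\sigma(x)=0$ or $\sigma(y)=0$, then $\kappa(x,y)\equiv1$.
\item[(ii)] If $\sigma(x)\ne0$ and $\sigma(y)\ne0$, then $\sigma(x+y)=0$ and $\kappa(x,y)\equiv0$.
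\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $x+k\e_j$ as a sum of two parts lying in $\Lambda$. Since $x$ is minimal in $\Lambda_j$, one of them has the form $k'\e_j$ with $|k'|<n_j$, and so it is zero. Thus $x+k\e_j$ is minimal. If $k>0$, then $x+(k-n_j)\e_j$ is minimal for the same reason, and Lemma \ref{basic}.3 gives $k\equiv1$. If $k<0$, we apply this to $-x$.

2. We choose $k,l\in[0,n_j-1]$ such that $x+k\e_j$ and $y+l\e_j$ are relations. In case (i), we have $k=0$ or $l=0$. By 1., these two relations and their sum are minimal, and the claim follows from Lemma \ref{basic}.2.

In case (ii), we have $k,l>0$, and hence $k\equiv l\equiv1$. Since $k+l\equiv2$ and $k+l-n_j\equiv0$, statement 1 for $x+y$ shows that neither $k+l$ nor $k+l-n_j$ lies in $[1,n_j-1]$. Therefore $k+l=n_j$ and $\sigma(x+y)=0$. Now $x+k\e_j$, $y-k\e_j$, and their sum $x+y$ are minimal relations. Thus $\kappa(x,y)+k\equiv1$, which gives $\kappa(x,y)\equiv0$.
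\end{proof}

\section{The structure of symmetric sets $G_0$ with $1\notin\Delta(G_0)$} \label{sec4}

Let $(g_1,\ldots,g_m)$ be an admissible tuple. For $t\in[1,m]$, let $c_t$ be the order of $g_t$ modulo $\langle g_{t+1},\ldots,g_m\rangle$. Then $c_t\mid n_t$ and $c_m=n_m$. If $w$ is a relation with $w_1=\ldots=w_{t-1}=0$, then $c_t\mid w_t$. Consequently, for every $i\in[1,m]$,
\begin{equation} \label{vanish}
\text{a relation $w$ with $|w_t|<c_t$ for all $t\le i$ satisfies $w_1=\ldots=w_i=0$.}
\end{equation}
A relation $x$ is called {\it short}, with {\it leading index} $s$, if
\[
x_t=0\ \text{ for } t<s\,,\qquad x_s=c_s\,,\qquad |x_t|<c_t\ \text{ for } t>s\,.
\]
It is called {\it reduced} if, in addition, $|x_t|\le c_t/2$ for all $t>s$. Successive division with remainder shows that there is a reduced relation with any given leading index. If we choose one for each index, we obtain a basis of $\Lambda$ (a Hermite normal form with least absolute remainders).

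Short relations are minimal. Indeed, if a short relation with leading index $s$ is the sum of two parts lying in $\Lambda$, then one of them has $s$th coordinate $0$, and this one vanishes by \eqref{vanish}. We use this fact without further mention. Moreover, every short relation $x$ with leading index $s$ has the following property:
\begin{equation} \label{free}
\text{if $t>s$, $c_t=n_t$, and $x_t\ne0$, then $|x_t|\equiv1$.}
\end{equation}
To see this, note that $x-n_t\e_t$ is short if $x_t>0$, and that $x+n_t\e_t$ is short if $x_t<0$. Then apply Lemma \ref{basic}.3 to $x$ or to $-x$.

We call a relation $x$ {\it binary} if $2x_tg_t=0$ for all $t\in[1,m]$. The binary relations form a subgroup of $\Lambda$.

\begin{proposition} \label{hermite}
Every reduced relation of an admissible tuple is binary or has at most two nonzero coordinates.
\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample $x$ for a tuple $(g_1,\ldots,g_m)$ with $m$ minimal. If we delete all $g_t$ with $x_t=0$, then each of the remaining $c_t$ is replaced by a multiple of itself, and the one at the leading index does not change. So $x$ remains reduced. Hence all coordinates of $x$ are nonzero, $x_1=c_1$, and $m\ge3$. After changing the signs of some $g_t$, we may suppose that
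\[
0<x_t\le c_t/2\qquad\text{for all }t\in[2,m]\,.
\]
By the minimality of $m$, the proposition holds for all reduced relations with leading index at least $2$. We need three assertions, of which the first is the following.

\begin{enumerate}
\item[{\bf A1.}] Let $t\in[2,m]$.
\begin{enumerate}
\item[(a)] If $c_t<n_t$, then $c_t\equiv1$.
\item[(b)] We have $x_t\equiv0$ or $x_t\equiv1$. In particular, $2x_t\not\equiv1$.
\item[(c)] If $2x_t=c_t$, then $c_t=n_t$.
\end{enumerate}
\end{enumerate}

{\it Proof of} {\bf A1}. Since (c) follows from (a) and (b), it suffices to prove these two statements, and we use downward induction on $t$. If $c_t=n_t$, which holds in particular for $t=m$, then $x_t\equiv1$ by \eqref{free}. Suppose that $c_t<n_t$, and let $b$ be a reduced relation with leading index $t$. Then $b\ne c_t\e_t$, and so $b$ has exactly two nonzero coordinates or is binary.

Suppose first that $b=c_t\e_t+q\e_u$, where $u>t$ and $0<|q|\le c_u/2$. By the definition of $c_t$, the vector $c_t\e_t$ is minimal in $\Lambda_u$. Hence $|q|\equiv1$ by Lemma \ref{relative}.1, and $c_t=\|b\|-|q|\equiv1$. We have $|x_u-q|<c_u$ unless $x_u=c_u/2=-q$. In this exceptional case, (c) for the index $u$ gives $c_u=n_u$, and we may replace $q$ by $-q$. Thus we may suppose that $x-b$ is short. Lemma \ref{basic}.2 yields
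\[
1\equiv\kappa(x,-b)=x_t+\min\big\{x_u,\max\{q,0\}\big\}\,.
\]
The last summand equals $0$, $|q|$, or $x_u$, and so it is congruent to $0$ or to $1$. This proves (b).

Suppose next that $b$ is binary. Then $c_t=n_t/2$, and $n_t\e_t-b$ is short. Hence $c_t\equiv1$ by Lemma \ref{basic}.3. For each $u>t$ with $b_u\ne0$, we have $|b_u|=n_u/2$ and $c_u=n_u$, and we may suppose that all these $b_u$ are positive. Then $x-b$ is short. For each such $u$, \eqref{free} gives $x_u\equiv1\equiv b_u$. So $|x_u-b_u|\equiv0$, and \eqref{free} for $x-b$ forces $x_u=b_u$. Therefore
\[
1\equiv\kappa(x,-b)=x_t+\|b\|-c_t\equiv x_t+1\,,
\]
whence $x_t\equiv0$. \hfill$\square$ ({\bf A1})

\smallskip
We set $I=\{t\in[2,m]\mid 2x_t=c_t\}$. By {\bf A1}, we have $2x_t=c_t=n_t$ for all $t\in I$. If $I=[2,m]$, then also $2x_1g_1=0$, and $x$ is binary. Hence we can define
\[
j=\max\big([2,m]\setminus I\big)\,.
\]

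\begin{enumerate}
\item[{\bf A2.}] Let $i\in[2,m]$ with $[2,i]\cap I=\emptyset$, and let $z=(2x_1,\ldots,2x_{i-1},2x_i-c_i)\in\Z^i$. If $w$ is a relation such that $(w_1,\ldots,w_i)$ is a part of $z$, then $(w_1,\ldots,w_i)\in\{0,z\}$.

\smallskip
\item[{\bf A3.}] Every relation $w$ with $w_1=\ldots=w_{j-1}=0$ is binary.
\end{enumerate}

{\it Proof of} {\bf A2}. We have $w_1\in\{0,x_1,2x_1\}$, $z_i<0$, and $|z_t|<c_t$ for all $t\in[2,i]$. If $w_1=0$, then $(w_1,\ldots,w_i)=0$ by \eqref{vanish}. If $w_1=2x_1$, we apply this to the relation $2x-b-w$, where $b$ is reduced with leading index $i$, and we obtain $(w_1,\ldots,w_i)=z$. Suppose that $w_1=x_1$. Then $|x_t-w_t|\le x_t<c_t$ for all $t\in[2,i-1]$, and
\[
0<x_i\le x_i-w_i\le c_i-x_i<c_i\,.
\]
Thus the relation $x-w$ contradicts \eqref{vanish}. \hfill$\square$ ({\bf A2})

\smallskip
{\it Proof of} {\bf A3}. All $u>j$ lie in $I$. Hence the relations in question are generated by the vectors $n_u\e_u$ with $u>j$, together with a reduced relation $b$ with leading index $j$. We may suppose that $-n_u/2<b_u\le n_u/2$ for all $u>j$. Since $x_u=n_u/2$ for these $u$, the relation $x-b$ is short. Suppose that $b_u\notin\{0,n_u/2\}$ for some $u>j$. Then \eqref{free}, applied to $x$, $b$, and $x-b$, gives
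\[
x_u\equiv1\,,\qquad b_u\equiv\pm1\,,\qquad x_u-b_u\equiv1\,,
\]
which is impossible. So $2b_ug_u=0$ for all $u>j$, and hence also $2b_jg_j=0$. \hfill$\square$ ({\bf A3})

\smallskip
We now derive a contradiction in each of two cases.

\medskip
\noindent CASE 1: \ $I=\emptyset$.

We set $i=m-1\ge2$ and consider the following elements of $\Lambda_m$:
\[
p=x-x_m\e_m\,,\qquad b=c_i\e_i\,,\qquad p'=p-b\,.
\]
Every element of $\Lambda_m$ agrees with some relation in its first $i$ coordinates. Therefore \eqref{vanish} shows, just as for short relations, that $p$, $b$, and $p'$ are minimal in $\Lambda_m$. By {\bf A2}, the same is true of $p+p'$. Since $0<2x_m<n_m$, we have $2\sigma(p)\ne0$. Since $2x_i<c_i$, we have
\[
\kappa(p,-b)=x_i=\kappa(p,p')\,.
\]
If $\sigma(b)=0$, then $\sigma(p)=\sigma(p')$ and $\sigma(p+p')=2\sigma(p)$ are all nonzero, which contradicts Lemma \ref{relative}.2(ii). So $\sigma(b)\ne0$. Lemma \ref{relative}.2(ii), applied to $p$ and $-b$, now gives $\sigma(p')=0$ and $x_i\equiv0$. But then Lemma \ref{relative}.2(i), applied to $p$ and $p'$, gives $x_i\equiv1$, a contradiction.

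\medskip
\noindent CASE 2: \ $I\ne\emptyset$.

We set
\[
y=\sum_{t\in[1,j-1]\setminus I}2x_t\e_t\,.
\]
Then $y+2x_j\e_j=2x-\sum_{t\in I}n_t\e_t$ is a relation. Since $0<2x_j<n_j$, and $2x_j\not\equiv1$ by {\bf A1}, Lemma \ref{relative}.1 implies that $y$ is not minimal in $\Lambda_j$. Let $y'\in\Lambda_j\setminus\{0,y\}$ be a part of $y$, and extend it to a relation $w=y'+w_j\e_j$.

We have $w_1\in\{0,x_1,2x_1\}$. If $w_1=0$, then \eqref{vanish} gives $y'=0$. If $w_1=2x_1$, it gives $y-y'=0$. So $w_1=x_1$. Since $|x_t-w_t|\le x_t<c_t$ for all $t\in[2,j-1]$, \eqref{vanish} shows that $w_t=x_t\ne0$ for all $t<j$. As $w$ vanishes on $I$, it follows that $I=[j+1,m]$.

Reducing the $j$th coordinate of $x-w$ modulo $n_j$, we obtain a relation
\[
b=b_j\e_j+\sum_{u>j}x_u\e_u\qquad\text{with}\quad b_j\in[0,n_j-1]\,.
\]
Here $b_j\ne0$, by \eqref{vanish} and because $I\ne\emptyset$. By {\bf A3}, we have $b_j=n_j/2$ and $2c_jg_j=0$. Since $c_j\mid b_j$, we infer that $b_j=c_j=n_j/2$. Thus $b$ and $x'=x-b$ are short, and $c_j\equiv1$ by {\bf A1}. Lemma \ref{basic} gives
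\[
1\equiv\kappa(x,-b)=x_j+\|b\|-c_j\equiv x_j+1\,,
\]
whence $x_j\equiv0$.

On the other hand, the relation
\[
x+x'=(2x_1,\ldots,2x_{j-1},\,2x_j-c_j,\,x_{j+1},\ldots,x_m)
\]
is minimal. Indeed, if it is the sum of two parts lying in $\Lambda$, then by {\bf A2} one of them vanishes on $[1,j]$, and this one is zero by \eqref{vanish}. Hence Lemma \ref{basic}.2 gives $x_j=\kappa(x,x')\equiv1$, a contradiction.
\end{proof}

Next we show that a cyclic subgroup with two essentially different generators in $G_0$ can meet the other cyclic subgroups only in a very restricted way.

\begin{lemma} \label{two}
Let $g,g',h\in G_0$ be such that $\langle g\rangle=\langle g'\rangle$, $g'\ne\pm g$, and $g\notin\langle h\rangle$. Then $|\langle g\rangle\cap\langle h\rangle|\le2$.
\end{lemma}

\begin{proof}
The tuple $(g_1,g_2,g_3)=(g,g',h)$ is admissible, and $c_1=1$. We put $c=c_2$, so that $\langle g\rangle\cap\langle h\rangle=\langle cg'\rangle$. Let $(1,a,a')$ be a reduced relation. Since $g\notin\langle h\rangle$, we have $a\ne0$. Since $\langle g\rangle$ has a generator other than $\pm g$, we have $2g\ne0$, and so the relation is not binary. Proposition \ref{hermite} implies that $a'=0$, that is, $g=-ag'$.

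After replacing $g'$ by $-g'$ if necessary, we have $2\le a\le c/2$. The integer $a$ is coprime to $\ord(g')$, and hence to $c$. So we can write $c=ta+r$ with $t\in\N$ and $0<r<a$. The group $\Lambda_3$ consists of the vectors
\[
w(i,s)=(-s,\,ic-sa,\,0)\qquad\text{with }i,s\in\Z\,,
\]
and $\sigma(w(i,s))=icg'$. We claim that
\[
y=w(1,t)=(-t,r,0)\,,\qquad z=w(1,t+1)=(-t-1,r-a,0)\,,
\]
and $y+z=(-2t-1,2r-a,0)$ are minimal in $\Lambda_3$.

If $w(i,s)$ is a nonzero part of one of these three vectors, then $s\ge0$ and $|ic-sa|<a$. This forces $i\ge1$, and if $i=1$, then $w(i,s)\in\{y,z\}$. Hence $y$ and $z$ are minimal. If $y+z$ were the sum of two nonzero parts lying in $\Lambda_3$, then these would be $y$ and $z$. This is impossible, because their second coordinates have opposite signs. The claim follows.

By Lemma \ref{relative}.2, one of $\sigma(y)=\sigma(z)=cg'$ and $\sigma(y+z)=2cg'$ is zero. So $\langle cg'\rangle$ has order at most two.
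\end{proof}

\begin{proposition} \label{structure}
Suppose that every $g\in G_0$ lies in $\langle G_0\setminus\{g,-g\}\rangle$. Let $K_1,\ldots,K_s$ be the distinct maximal members of $\{\langle g\rangle\mid g\in G_0\}$. If $h_i\in K_i$ for all $i\in[1,s]$ and $h_1+\ldots+h_s=0$, then $2h_i=0$ for all $i\in[1,s]$.
\end{proposition}

\begin{proof}
We first show that $|K_i\cap K_l|\le2$ whenever $i\ne l$. We may suppose that $|K_i|>2$. Let $g,h\in G_0$ generate $K_i$ and $K_l$, respectively. We choose an admissible tuple which starts with $g$ and contains one element from each set $\{f,-f\}\subset G_0$. By hypothesis, $c_1=1$. A reduced relation with leading index $1$ is not binary, since $2g\ne0$. By Proposition \ref{hermite}, it has exactly two nonzero coordinates. So $g\in\langle g'\rangle$ for some $g'\in G_0\setminus\{g,-g\}$. The maximality of $K_i$ gives $\langle g'\rangle=\langle g\rangle$ and $g\notin\langle h\rangle$. Hence $|K_i\cap K_l|\le2$ by Lemma \ref{two}.

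Now let $g_i\in G_0$ be a generator of $K_i$ for each $i\in[1,s]$. The tuple $(g_1,\ldots,g_s)$ is admissible. By the first paragraph, each of its relations with at most two nonzero coordinates is binary. Thus all reduced relations are binary, by Proposition \ref{hermite}. Since they generate $\Lambda$, every relation is binary, and this is the assertion.
\end{proof}

\section{Sets of lengths with maximal elasticity} \label{sec5}

We apply Proposition \ref{structure} to atoms of maximal length, and then we prove Theorem \ref{main}.

\begin{proposition} \label{zerosum}
Suppose that $G$ is neither cyclic nor an elementary $2$-group, and let $U\in\mathcal A(G)$ with $|U|=\mathsf D(G)$. Then $1\in\Delta\big(\supp((-U)U)\big)$.
\end{proposition}

\begin{proof}
We set $G_0=\supp((-U)U)$ and suppose that $1\notin\Delta(G_0)$. By Lemma \ref{extremal}, the set $G_0$ generates $G$ and satisfies all hypotheses of Proposition \ref{structure}. Let $K_1,\ldots,K_s$ be as in that proposition. Since $G=K_1+\ldots+K_s$ is not cyclic, we have $s\ge2$. For each $i\in[1,s]$, we choose a generator $g_i\in\supp(U)$ of $K_i$ and put $n_i=\ord(g_i)$. Every term of $U$ lies in some $K_i$, and so we can write
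\[
U=U_1\cdot\ldots\cdot U_s\,,\qquad\text{where }U_i\in\mathcal F(K_i)\text{ and }g_i\mid U_i\text{ for all }i\in[1,s]\,.
\]

Let $i\in[1,s]$. Since $U_i$ is a nonempty proper subsequence of $U$, its sum $h_i$ is nonzero. Proposition \ref{structure} implies that $h_i$ has order two. Thus $n_i$ is even and $h_i=(n_i/2)g_i$. If a nonempty proper subsequence $T$ of $U_i$ had its sum in $\{0,h_i\}$, then $T$ or $T^{-1}U_i$ would have sum zero, which is impossible. So $U_i$ is an atom of $\mathcal B_{\langle h_i\rangle}(K_i)$, and therefore $|U_i|\le n_i/2$.

It follows that
\[
U^*=g_1^{n_1/2}\cdot\ldots\cdot g_s^{n_s/2}
\]
is a zero-sum sequence with $|U^*|\ge|U|$. We claim that $U^*$ is an atom. Let $\prod_{i=1}^s g_i^{k_i}$ be a zero-sum subsequence of $U^*$. By Proposition \ref{structure}, we have $k_i\in\{0,n_i/2\}$ for all $i$. Hence the product of those $U_i$ for which $k_i\ne0$ is a zero-sum subsequence of $U$. So either all $k_i$ are zero or none is, and the claim follows.

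Thus $U^*$ is an atom of length $\mathsf D(G)$. Lemma \ref{extremal}, now applied to $U^*$, shows that each $g_i$ lies in $\sum_{l\ne i}K_l$. Using Proposition \ref{structure} once more, we obtain $2g_i=0$ for all $i\in[1,s]$. Hence $G$ is an elementary $2$-group, a contradiction.
\end{proof}

The passage from the zero-sum statement to $\Delta_\rho(H)$, and to sets with $\rho(L)=\rho(H)$, is known from \cite{GZ} and \cite[Section 2]{BGZ}. We give a direct argument, which also covers the nearly maximal elasticities in statement (c).

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{known}.1, we may suppose that $H=\mathcal B(G)$. We put $D=\mathsf D(G)\ge3$, so that $\rho(H)=D/2$.

\smallskip
(a) $\Rightarrow$ (b) This is Proposition \ref{zerosum}.

\smallskip
(b) $\Rightarrow$ (c) Let $\lambda$ be the number of atoms of length $D$. For each such atom $U$, some zero-sum sequence over $\supp((-U)U)$ has two consecutive lengths. Let $B_U$ be the $D$th power of this sequence. Then $\mathsf L(B_U)$ contains $D+1$ consecutive integers. Let $q$ be the maximum of all $|B_U|$, let $M_0$ be as in Proposition \ref{known}.3, and set
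\[
\varepsilon=\frac1{16\lambda}\qquad\text{and}\qquad M=\max\{M_0,\,q\lambda D\}\,.
\]

Let $A\in\mathcal B(G)$ be such that $L=\mathsf L(A)$ satisfies $\rho(L)\ge D/2-\varepsilon$, and put $k=\min L$ and $l=\max L$. If $k<2q\lambda$, then $l\le kD/2<M$, and there is nothing to prove. Suppose that $k\ge2q\lambda$. We write
\[
A=0^vU_1\cdot\ldots\cdot U_{k-v}=0^vV_1\cdot\ldots\cdot V_{l-v}\,,
\]
where $v=\mathsf v_0(A)$ and all $U_i$, $V_i$ are atoms of length at least two. The number $\delta=kD-2l$ satisfies $\delta\le2\varepsilon k=k/(8\lambda)$, and
\[
\delta=v(D-2)+\sum_{i=1}^{k-v}\big(D-|U_i|\big)+\sum_{i=1}^{l-v}\big(|V_i|-2\big)\,.
\]
Hence at least $k-\delta$ of the $U_i$ have length $D$, and some atom $U$ of length $D$ occurs at least $(k-\delta)/\lambda$ times among them. Moreover, the $V_i$ with $|V_i|\ge3$ have total length at most $3\delta$. So $\mathsf v_{-g}(A)\ge\mathsf v_g(A)-3\delta$ for all $g\in G$. It follows that every $g\in\supp((-U)U)$ satisfies
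\[
\mathsf v_g(A)\ge\frac{k-\delta}{\lambda}-3\delta\ge\frac k\lambda-4\delta\ge\frac k{2\lambda}\ge q\,.
\]
Therefore $B_U$ divides $A$, and $L$ contains $D+1$ consecutive integers. If we write $L$ as in Proposition \ref{known}.3, this forces $\mathcal D+d\Z=\Z$. So $L^*$ is an interval, and $[k+M,l-M]\subset y+L^*\subset L$.

\smallskip
(c) $\Rightarrow$ (d) Let $U$ be an atom of length $D$. For every $k\in\N$, the set $\mathsf L\big((-U)^kU^k\big)$ has minimum $2k$ and maximum $kD$. By (c), it contains $[2k+M,kD-M]$, and hence $1\in\Delta_\rho(H)$. Conversely, let $d\in\Delta_\rho(H)$. Then there is a set $L\in\mathcal L(H)$ with $\rho(L)=\rho(H)$ and $\max L-\min L>2M$ which lies in one residue class modulo $d$. By (c), it contains two consecutive integers. So $d=1$.

\smallskip
(d) $\Rightarrow$ (a) This implication is due to \cite{GZ}, and we recall the examples. If $G=\langle g\rangle$ has order $n\ge5$, then
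\[
\mathsf L\big((-g)^{kn}g^{kn}\big)=\{2k+\nu(n-2)\mid\nu\in[0,k]\}
\]
has elasticity $n/2=D/2$ for every $k\in\N$. Thus $n-2\in\Delta_\rho(H)$. If $G$ is an elementary $2$-group with basis $(f_1,\ldots,f_r)$, then $r\ge3$. For $U=(f_1+\ldots+f_r)f_1\cdot\ldots\cdot f_r$, the set
\[
\mathsf L(U^{2k})=\{2k+\nu(r-1)\mid\nu\in[0,k]\}
\]
has elasticity $(r+1)/2=D/2$ for every $k\in\N$. Thus $r-1\in\Delta_\rho(H)$. In both cases, $\Delta_\rho(H)\ne\{1\}$.
\end{proof}

\end{document}
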